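\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Question}{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\baselineskip=16pt

\title{The $\lambda$ ring of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern classes of the Hodge bundle generate a subring of the
tautological ring of $M_g$. By homological stability, it is freely
generated by the odd Chern characters up to degree $g/3$. We prove that
it remains asymptotically free up to degree $2g/3$, with an explicit
family of independent monomials. The characters $\ch_5,\ch_7,\ldots$
satisfy no relation at all up to degree $2g/3-1$. Modulo the kernel of
the socle pairing, we find the Betti numbers in every degree up to a
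polynomial factor, and the constant $2/3$ is optimal. On curves of
compact type, the first relation is shown to have degree exactly $g$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hodge classes}
Let $M_g\subset \Mbar_g$ be the moduli spaces of nonsingular and stable
complex curves of genus $g\geq 2$. All Chow and cohomology groups have
$\Q$-coefficients. Let $\E$ be the Hodge bundle, and write
$$\lambda_i=c_i(\E),\qquad \ch_i=\ch_i(\E).$$
The {\em $\lambda$ ring}
$$\Lambda^*(M_g)\subset A^*(M_g)$$
is the subalgebra generated by the $\lambda_i$. It is the image of the
tautological ring of the moduli space of principally polarized abelian
varieties under the Torelli pull-back.

The tautological ring $R^*(M_g)$ is generated by the classes $\kappa_i$.
Mumford \cite{Mum} proved
\begin{equation}\label{mum}
\ch_{2j}=0,\qquad \ch_{2j-1}=\frac{B_{2j}}{(2j)!}\,\kappa_{2j-1}
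\qquad (j\geq 1)
\end{equation}
on $M_g$. So $\Lambda^*(M_g)$ is the subring of $R^*(M_g)$ generated by
the odd $\kappa$ classes, and
$$\dim \Lambda^d(M_g)\leq q(d),$$
where $q(d)$ counts the partitions of $d$ into odd parts. We write $p(d)$
for the number of all partitions of $d$.

Our subject is the range of degrees in which \eqref{mum} accounts for the
relations among Hodge classes. By the independence theorem of Miller and
Morita \cite{Mil,Mor} and Harer's stability theorem in its improved range
\cite{Har,Bol}, there are no further relations for $d\leq g/3$. The full
ring $R^*(M_g)$ acquires a relation in the very next degree
\cite{Mor2,Ion,PP}. We will see that the $\lambda$ ring stays close to a
free algebra for twice as long.

\subsection{The socle pairing}
The class $\lambda_g\lambda_{g-1}$ pulls back to zero under every
boundary gluing map. Hence
$$\epsilon(\alpha)=\int_{\Mbar_g}\overline{\alpha}\cdot\lambda_g\lambda_{g-1}$$
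does not depend on the extension $\overline\alpha$ of $\alpha\in R^*(M_g)$.
The functional $\epsilon$ is supported in degree $g-2$, the top degree of
$R^*(M_g)$, see \cite{Fab,Loo}. Let $\overline{R}{}^*(M_g)$ be the quotient
of $R^*(M_g)$ by the kernel of the pairing
$(\alpha,\beta)\mapsto\epsilon(\alpha\beta)$, and let
$$\overline\Lambda{}^*(M_g)\subset \overline{R}{}^*(M_g)$$
be the image of the $\lambda$ ring. Faber \cite{Fab} conjectured that the
kernel is zero. Pixton \cite{Pix2} has found a counterexample in genus 25.

We will prove independence in $\overline{R}{}^*(M_g)$, which implies
independence in Chow. It also implies independence in cohomology: by
Deligne's theory of weights, the kernel of $H^*(\Mbar_g)\to H^*(M_g)$ is
spanned by push-forwards along the gluing maps, and
$\lambda_g\lambda_{g-1}$ annihilates these. Our lower bounds therefore
apply to the image of the cohomology of $\mathrm{Sp}_{2g}(\mathbb{Z})$ in
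the cohomology of the mapping class group.

\subsection{Results}

\begin{Theorem}\label{mono}
The monomials
$$\ch_{2j_1-1}\cdots\ch_{2j_\ell-1},\qquad
j_1\geq\cdots\geq j_\ell\geq 1,\qquad j_1+\cdots+j_\ell\leq\frac{g-2}{3},$$
are linearly independent in $\overline\Lambda{}^*(M_g)$, and hence in
$A^*(M_g)$ and $H^*(M_g)$.
\end{Theorem}

The degree of such a monomial is $2\sum j_i-\ell$. Since a typical
partition has few parts, Theorem \ref{mono} covers almost all monomials
up to degree about $2g/3$.

\begin{Theorem}\label{asym}
As $g\to\infty$,
$$\dim\Lambda^d(M_g)=(1-o(1))\,q(d)$$
uniformly for $0\leq d\leq \frac{2g}{3}-2\sqrt{g}\log g$.
The same holds for $\overline\Lambda{}^d(M_g)$.
\end{Theorem}

If the first generators are omitted, there is no error term.

\begin{Theorem}\label{free}
In $\overline\Lambda{}^*(M_g)$, and hence in Chow and cohomology,
\begin{enumerate}
\item[(i)] $\ch_3,\ch_5,\ch_7,\ldots$ satisfy no relation of degree
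at most $\frac{3(g-2)}{5}$,
\item[(ii)] $\ch_5,\ch_7,\ch_9,\ldots$ satisfy no relation of degree
at most $\frac{2g}{3}-1$.
\end{enumerate}
\end{Theorem}

For the socle pairing, the constant $2/3$ cannot be improved. In fact,
we find the growth of the Betti numbers in all degrees.

\begin{Theorem}\label{betti}
Uniformly for $0\leq d\leq g-2$,
$$\log\big(1+\dim\overline\Lambda{}^d(M_g)\big)=
\pi\sqrt{\frac{\min\big(d,\,2(g-2-d)\big)}{3}}+O(\log g).$$
In particular,
$$\log\dim\overline\Lambda{}^*(M_g)=\frac{\pi}{3}\sqrt{2g}+O(\log g).$$
For fixed $\delta>0$ and large $g$, the classes $\ch_5,\ch_7,\ldots$
satisfy a relation in $\overline\Lambda{}^d(M_g)$ whenever
$d\geq(\frac23+\delta)g$.
\end{Theorem}

For comparison, the stable range gives $\frac{\pi}{3}\sqrt{g}+O(\log g)$
as a lower bound for $\log\dim\Lambda^*(M_g)$.

\subsection{Subsequences of the $\kappa$ classes}
The lower bounds are all cases of one statement. Fix positive integers
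$$a_1<a_2<a_3<\cdots.$$
For a partition $J=(j_1\geq\cdots\geq j_\ell)$ of length
$\ell=\ell(J)\geq1$, let
$$\kappa_J=\kappa_{a_{j_1}}\cdots\kappa_{a_{j_\ell}}.$$
Define a partition $J^\flat$ of the same length by lowering the largest
part:
$$J^\flat=(j_2,j_2,j_3,\ldots,j_\ell)\ \text{ if }\ell\geq2,\qquad
J^\flat=(1)\ \text{ if }\ell=1.$$
The {\em weight} of $J$ is
\begin{equation}\label{wt}
w(J)=\sum_{i=1}^\ell (j_i^\flat+1)\ \leq\ \sum_{i=1}^\ell(j_i+1).
\end{equation}

\begin{Theorem}\label{main}
Let $d\geq1$. The monomials $\kappa_J$ of degree $d$ with
$$w(J)\leq g-2-d$$
are linearly independent in $\overline R{}^d(M_g)$.
\end{Theorem}

The weight depends only on the positions of the factors in the sequence
$a_j$, not on their degrees. A sparser sequence therefore gives a larger
range. For example, with $a_j=2j$, the even $\kappa$ classes satisfy no
relation of degree at most $(g-2)/2$.

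We prove Theorem \ref{main} with a pairing that is triangular for the
ordering of partitions by length. Pandharipande \cite{Pan} used such
pairings for $\kappa$ classes on curves of compact type, where the test
classes are boundary strata. The evaluation $\epsilon$ vanishes on all
boundary strata, so we need other test classes. They are constructed by
rational interpolation in Sections \ref{soc} and \ref{ind}. The only
geometric input is Faber's intersection number formula. For earlier
studies of the matrix of the socle pairing, see \cite{Fab,LX2,Pix}.

\subsection{Curves of compact type}
On the moduli space $M_g^c$ of curves of compact type, the even Chern
characters of $\E$ still vanish. Here we can locate the first relation
exactly.

\begin{Theorem}\label{ct}
The lowest degree of a relation among $\ch_1,\ch_3,\ch_5,\ldots$ in
$A^*(M_g^c)$ is $g$.
\end{Theorem}

The proof is given in Section \ref{comp}.

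\subsection{What is not proven}
We do not obtain a presentation of $\Lambda^*(M_g)$. Theorem \ref{asym}
allows a small space of relations below degree $2g/3$. By Theorems
\ref{mono} and \ref{free}, a relation of degree $d\leq\frac{2g}{3}-1$ must
involve $\ch_1$ or $\ch_3$, and must contain a monomial with more than
$\frac{2(g-2)}{3}-d$ factors. Also, the upper bounds of Theorem
\ref{betti} are proven only for $\overline\Lambda{}^*(M_g)$.

\begin{Question}
Does the first relation among all the odd Chern characters in $A^*(M_g)$
have degree $(\frac23+o(1))g$?
\end{Question}

\section{The socle evaluation}\label{soc}

\subsection{Intersection numbers}
The following formula was conjectured by Faber \cite{Fab} and proven by
Getzler--Pandharipande and Givental \cite{GeP,Giv}. Other proofs appear
in \cite{LX,BS}. For positive integers $d_1,\ldots,d_n$ with sum $g-2$,
\begin{equation}\label{fab}
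\int_{\Mbar_{g,n}}\psi_1^{d_1+1}\cdots\psi_n^{d_n+1}\,\lambda_g\lambda_{g-1}
=C_g\,\frac{(2g-3+n)!}{(2g-3)!}\prod_{i=1}^n\frac{1}{(2d_i+1)!!}\,,
\end{equation}
where $(2d+1)!!=1\cdot3\cdots(2d+1)$ and $C_g\neq0$ depends only on $g$.

Let $t_1,t_2,\ldots$ be variables with $t_j$ of degree $j$. We work in the
completion of $\Q[t_1,t_2,\ldots]$ with respect to degree, and denote the
degree $d$ part of a series $F$ by $[F]_d$. Define polynomials $c_j$,
homogeneous of degree $j$, by
$$c(z)=\sum_{j\geq0}c_jz^j=\exp\Big(-\sum_{j\geq1}t_jz^j\Big).$$
Let $\pi_n:\Mbar_{g,n}\to\Mbar_g$ forget the markings. The standard
conversion between $\kappa$ and $\psi$ classes \cite{AC,KMZ} is
\begin{equation}\label{conv}
\exp\Big(\sum_{j\geq1}t_j\kappa_j\Big)=
\sum_{n\geq0}\frac{1}{n!}\,\pi_{n*}\prod_{i=1}^n\psi_i\big(1-c(\psi_i)\big).
\end{equation}
For $k\geq0$, let
$$Y_k=\sum_{j\geq0}\frac{c_j}{(2j+2k+1)!!}\,.$$
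The constant term of $Y_0$ is 1.

\begin{Lemma}\label{gen}
We have
$$\epsilon\Big(\exp\sum_{j\geq1}t_j\kappa_j\Big)=
C_g\,\big[Y_0^{\,2-2g}\big]_{g-2}\,.$$
\end{Lemma}

\begin{proof}
By \eqref{fab} and \eqref{conv}, the left side is $C_g$ times the degree
$g-2$ part of
$$\sum_{n\geq0}\binom{2g-3+n}{n}(1-Y_0)^n=Y_0^{\,2-2g}.\qedhere$$
\end{proof}

For example, in genus 4,
$$[Y_0^{-6}]_2=\tfrac25\,t_2+\tfrac{32}{15}\,t_1^2,$$
which recovers the known proportionality $3\kappa_1^2=32\kappa_2$.

\subsection{Insertions}
Let $0\leq d\leq g-2$, and let $e=g-2-d$. The pairings of a class
$\beta\in R^e(M_g)$ with the $\kappa$ monomials are recorded by the
degree $d$ polynomial
$$F_\beta=\epsilon\Big(\beta\cdot\exp\sum_{j\geq1}t_j\kappa_j\Big).$$
Precisely,
\begin{equation}\label{der}
\epsilon(\beta\cdot\kappa_{p_1}\cdots\kappa_{p_\ell})=
\frac{\partial^\ell F_\beta}{\partial t_{p_1}\cdots\partial t_{p_\ell}}\bigg|_{t=0}.
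\end{equation}
For $k\geq1$, define
$$N_k=(2k+1)!!\,\frac{Y_k}{Y_0}\,,$$
a series with constant term 1. Let $W_e$ be the $\Q$-span of the products
$$N_{\mu_1}\cdots N_{\mu_m},\qquad \mu_1+\cdots+\mu_m=e.$$
The spaces $W_e$ do not depend on $g$, and
$W_e\cdot W_{e'}\subset W_{e+e'}$.

\begin{Proposition}\label{ins}
For every $P\in W_e$, there is a class $\beta\in R^e(M_g)$ with
$$F_\beta=\big[Y_0^{\,2-2g}\,P\big]_d\,.$$
\end{Proposition}

\begin{proof}
Let $s_k$ be further variables with $s_k$ of degree $k$. Define
$\tau_j\in\Q[s_1,s_2,\ldots]$ and $\beta_\mu\in R^{|\mu|}(M_g)$ by
$$\exp\Big(-\sum_{j\geq1}\tau_jz^j\Big)=1+\sum_{k\geq1}s_kz^k,\qquad
\exp\Big(\sum_{j\geq1}\tau_j\kappa_j\Big)=
\sum_\mu s_{\mu_1}\cdots s_{\mu_m}\,\beta_\mu\,,$$
where the last sum is over all partitions. The substitution
$t_j\mapsto t_j+\tau_j$ multiplies $c(z)$ by $1+\sum s_kz^k$, and so
replaces $Y_0$ by $Y_0+\sum s_kY_k$.

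Make the substitution in Lemma \ref{gen}, and take the coefficient of
$s_{\mu_1}\cdots s_{\mu_m}$ for a partition $\mu$ of $e$. We obtain
$$F_{\beta_\mu}=C_g\binom{2-2g}{m}\frac{m!}{|\mathrm{Aut}(\mu)|}\,
\Big[Y_0^{\,2-2g}\prod_{i=1}^m\frac{Y_{\mu_i}}{Y_0}\Big]_d\,.$$
The scalar is nonzero because $2-2g<0$. The result follows by linearity.
\end{proof}

\section{Independence}\label{ind}

\subsection{Linear terms}
By the {\em linear term} of a series, we mean the part that is a linear
combination of $t_1,t_2,t_3,\ldots$, in all degrees. Define rational
functions
$$u_k(x)=\prod_{i=1}^k\frac{2i+1}{2x+2i+1}\,,\qquad
L_k(x)=u_k(x)-k\,u_1(x)+k-1.$$
For $j\geq 1$, the linear term of $c_j$ is $-t_j$. Hence the linear term
of $N_k$ is
$$\sum_{j\geq1}\frac{1-u_k(j)}{(2j+1)!!}\,t_j\,.$$
For $k\geq2$, the series
$$U_k=N_1^k-N_k\in W_k$$
therefore has no constant term, and has linear term
\begin{equation}\label{lin}
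\sum_{j\geq1}\frac{L_k(j)}{(2j+1)!!}\,t_j\,.
\end{equation}

\begin{Lemma}\label{rat}
For $m\geq1$, the functions $L_2,\ldots,L_{m+1}$ form a basis of the space
$$\left\{\ \frac{x(x+1)\,Q(x)}{\prod_{i=1}^{m+1}(2x+2i+1)}\ \Bigg|\
Q\in\Q[x],\ \deg Q\leq m-1\ \right\}.$$
\end{Lemma}

\begin{proof}
For $k\leq m+1$, the function $L_k$ is bounded at infinity and has
denominator dividing $\prod_{i=1}^{m+1}(2x+2i+1)$. Since
$$u_k(0)=1,\qquad u_k(-1)=2k+1,$$
$L_k$ vanishes at $0$ and $-1$. So $L_k$ lies in the stated space, which
has dimension $m$. For $k\geq2$, the function $L_k$ has a pole at
$x=-k-\frac12$, where $L_2,\ldots,L_{k-1}$ are regular. The $m$ functions
are therefore independent.
\end{proof}

\subsection{Interpolation}
We now use the sequence $a_1<a_2<\cdots$. For $m,j\geq1$, let
$$f_m(j)=\frac{j(j+1)}{(2j+2m+3)!!}\,\prod_{i=1}^{m-1}(j-a_i).$$
By inspection,
\begin{equation}\label{sign}
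f_m(a_i)=0\ \text{ for }i<m,\qquad f_m(a_i)>0\ \text{ for }i\geq m.
\end{equation}

\begin{Lemma}\label{clus}
For each $m\geq1$, there is a series $V_m\in W_{m+1}$ with no constant
term and with linear term $\sum_{j\geq1}f_m(j)\,t_j$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{rat} with $Q(x)=\prod_{i<m}(x-a_i)$. We obtain
$\gamma_k\in\Q$ satisfying
$$\sum_{k=2}^{m+1}\gamma_k\,\frac{L_k(j)}{(2j+1)!!}=f_m(j)$$
for all $j\geq1$. Set
$$V_m=\sum_{k=2}^{m+1}\gamma_k\,N_1^{\,m+1-k}\,U_k\,.$$
Since $U_k$ has no constant term and $N_1$ has constant term 1, the powers
of $N_1$ do not change the linear term. The claim follows from
\eqref{lin}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $e=g-2-d$, and let $\mathcal{J}$ be the set of partitions $J$ with
$\deg\kappa_J=d$ and $w(J)\leq e$. For $J\in\mathcal{J}$ of length $\ell$,
the product
$$P_J=N_1^{\,e-w(J)}\prod_{i=1}^\ell V_{j_i^\flat}$$
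lies in $W_e$. By Proposition \ref{ins}, there is a class
$\beta_J\in R^e(M_g)$ with
$$F_{\beta_J}=\big[Y_0^{\,2-2g}\,P_J\big]_d\,.$$
We will prove that the square matrix
$$\mathsf{M}(J,K)=\epsilon(\beta_J\cdot\kappa_K),\qquad J,K\in\mathcal{J},$$
is nonsingular.

Every monomial in $Y_0^{2-2g}P_J$ has at least $\ell$ factors $t_j$. The
terms with exactly $\ell$ factors are given by the product of the linear
terms of the $V_{j_i^\flat}$. By \eqref{der},
$$\mathsf{M}(J,K)=0\quad\text{if }\ell(K)<\ell,$$
and, for $K=(k_1,\ldots,k_\ell)$,
\begin{equation}\label{perm}
\mathsf{M}(J,K)=\sum_{\sigma\in S_\ell}\ \prod_{i=1}^\ell
f_{j_i^\flat}\big(a_{k_{\sigma(i)}}\big).
\end{equation}
By \eqref{sign}, every summand of \eqref{perm} is nonnegative. The summand
of $\sigma$ is positive exactly when $k_{\sigma(i)}\geq j_i^\flat$ for all
$i$. Both $K$ and $J^\flat$ are weakly decreasing, so such a $\sigma$
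exists if and only if $k_i\geq j_i^\flat$ for all $i$.

In particular, $\mathsf{M}(J,J)>0$. Suppose $K$ has length $\ell$ and
$\mathsf{M}(J,K)\neq0$. Then $k_i\geq j_i$ for all $i\geq2$. If all these
inequalities are equalities, then
$$\deg\kappa_K=\deg\kappa_J$$
forces $a_{k_1}=a_{j_1}$, and $K=J$.

Order $\mathcal{J}$ first by length and then by $j_2+\cdots+j_\ell$,
breaking ties arbitrarily. The matrix $\mathsf{M}$ is then upper-triangular
with positive diagonal. Hence no nontrivial combination of the $\kappa_K$
lies in the kernel of the socle pairing. \qed

\subsection{Proof of Theorem \ref{mono}}
By \eqref{mum}, we may replace $\ch_{2j-1}$ by $\kappa_{2j-1}$. It suffices
to prove independence in each degree $d$. For $d=0$, the unit is nonzero
since $\epsilon\neq0$. For $d>0$, take $a_j=2j-1$. By \eqref{wt},
$$d+w(J)\leq\sum_{i=1}^\ell\big((2j_i-1)+(j_i+1)\big)=3\sum_{i=1}^\ell j_i
\leq g-2,$$
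so Theorem \ref{main} applies. \qed

\subsection{Proof of Theorem \ref{free}}
For (i), take $a_j=2j+1$. Then $j+1\leq\frac23a_j$, so every monomial of
degree $d$ has weight at most $\frac{2d}{3}$. Theorem \ref{main} applies to
all of them if $\frac{5d}{3}\leq g-2$.

For (ii), take $a_j=2j+3$. Then $j+1=\frac12(a_j-1)$, so every monomial of
degree $d>0$ has weight at most $\frac{d-1}{2}$. Theorem \ref{main} applies
to all of them if $3d\leq2g-3$. \qed

\section{Betti numbers}

\subsection{Partition estimates}
We use the elementary bound $p(n)\leq e^{\pi\sqrt{2n/3}}$ and the
following consequences of the expansions of Hardy and Ramanujan \cite{HR}:
\begin{equation}\label{hr}
q(n)\sim\frac{e^{\pi\sqrt{n/3}}}{4\cdot3^{1/4}\,n^{3/4}}\,,\qquad
\log\big(p(n)-p(n-1)\big)=\pi\sqrt{\frac{2n}{3}}+O(\log n).
\end{equation}
By a theorem of Erd\H{o}s and Lehner \cite{EL}, all but $o(p(n))$
partitions of $n$ have $O(\sqrt n\log n)$ parts.

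\subsection{Proof of Theorem \ref{asym}}
Let
$$L=\frac{2(g-2)}{3}-d\ \geq\ 2\sqrt g\log g-\frac43\,.$$
A monomial of degree $d$ with $\ell$ factors has $\sum j_i=\frac{d+\ell}{2}$.
It is covered by Theorem \ref{mono} if $\ell\leq L$. If $d\leq L$, every
monomial is covered, so assume $d>L$.

Subtract 1 from each part of a partition of $d$ into $\ell$ odd parts,
and divide by 2. The result is a partition of $\frac{d-\ell}{2}$, from which
the original can be recovered once $\ell$ is fixed. The number of monomials
with $\ell>L$ is therefore at most
$$d\,e^{\pi\sqrt{(d-L)/3}}\ \leq\
d\,e^{\pi\sqrt{d/3}}\exp\Big(-\frac{\pi L}{2\sqrt{3d}}\Big).$$
Since $3d\leq2g$, their proportion among all $q(d)$ monomials is
$$O\Big(g^{7/4}\exp\Big(-\frac{\pi L}{2\sqrt{2g}}\Big)\Big)
=O\big(g^{\,7/4-\pi/\sqrt2}\big)$$
by \eqref{hr}. The exponent is negative. The inequalities
$$\dim\overline\Lambda{}^d(M_g)\leq\dim\Lambda^d(M_g)\leq q(d)$$
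now give both claims. \qed

\subsection{Proof of Theorem \ref{betti}}
Let
$$e=g-2-d,\qquad n=\min\big(e,\lfloor d/2\rfloor\big).$$

\subsubsection{Upper bound}
By construction, $\overline R{}^d(M_g)$ embeds in the dual of $R^e(M_g)$.
Hence
\begin{equation}\label{upper}
\dim\overline\Lambda{}^d(M_g)\leq\min\big(q(d),p(e)\big)
=O\big(e^{\pi\sqrt{2n/3}}\big).
\end{equation}

\subsubsection{Lower bound}
We may assume $n\geq6$, since bounded $n$ is absorbed by the error term.
Take $a_j=2j-1$.

There are $p(n-2)-p(n-3)$ partitions of $n-2$ whose two largest parts are
equal. Let $\nu$ be one of them, other than $(1,\ldots,1)$. Delete the
parts of $\nu$ equal to 1. If the number of remaining parts is not
congruent to $d$ modulo 2, append a part equal to 2. The result is a
partition
$$\nu'_1=\nu'_2\geq\cdots\geq\nu'_\ell\geq2,\qquad
\ell\equiv d \bmod 2,\qquad \sum_{i=1}^\ell\nu'_i\leq n.$$
Set $j_i=\nu'_i-1$ for $i\geq2$, and define $j_1$ by
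$$\sum_{i=1}^\ell(2j_i-1)=d.$$
The parity of $\ell$ makes $j_1$ an integer. Since
$$\sum_{i=1}^\ell(2\nu'_i-3)\leq2n\leq d,$$
we have $j_1\geq\nu'_1-1=j_2$. So $J=(j_1,\ldots,j_\ell)$ is a partition with
$$\deg\kappa_J=d,\qquad w(J)=\sum_{i=1}^\ell\nu'_i\leq e.$$
The partition $J$ determines $\nu'$, and at most two partitions $\nu$ give
the same $\nu'$. By Theorem \ref{main},
$$\dim\overline\Lambda{}^d(M_g)\geq\tfrac12\big(p(n-2)-p(n-3)-1\big).$$
Together with \eqref{hr} and \eqref{upper}, the inequality proves the first
formula of Theorem \ref{betti}. The second follows by summing over $d$,
since the largest value of $n$ is $\frac g3+O(1)$.

\subsubsection{Relations}
Let $d\geq(\frac23+\delta)g$. Partitions of $d$ into exactly $\ell$ odd
parts, each at least 5, correspond to partitions of $\frac{d-5\ell}{2}$ into
at most $\ell$ parts. Choose $\ell\equiv d \bmod 2$ with
$\ell=d^{3/4}+O(1)$. By the theorem of Erd\H{o}s and Lehner, the number of
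monomials of degree $d$ in $\ch_5,\ch_7,\ldots$ is at least
$$\exp\Big((1-o(1))\,\pi\sqrt{d/3}\Big).$$
Since $2e\leq d-3\delta g$, the number exceeds $p(e)$ for large $g$. The
monomials are then dependent by \eqref{upper}. If $d>g-2$, they all
vanish. \qed

\section{Curves of compact type}\label{comp}

\subsection{Products of evaluations}
Let $S=\Q[s_1,s_3,s_5,\ldots]$ with $s_k$ of degree $k$, and let
$$\Omega=\exp\Big(\sum_{k\text{ odd}}s_k\,\ch_k\Big).$$
We say that $F\in S$ {\em occurs in genus $h$} if
$$F=\int_{\Mbar_{h,2}}\Omega\cdot\gamma\cdot\lambda_h$$
for some $\gamma\in A^*(\Mbar_{h,2})$. We will use four properties.
\begin{enumerate}
\item[(i)] If $F$ occurs in genus $h$ and $F'$ in genus $h'$, then $FF'$
occurs in genus $h+h'$. Indeed, the Hodge bundle pulls back to a direct sum
under
$$\Mbar_{h,2}\times\Mbar_{h',2}\to\Mbar_{h+h',2}\,,$$
and we push forward $\gamma\times\gamma'$.
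\item[(ii)] The constant 1 occurs in genus 1, since
$\int_{\Mbar_{1,2}}\psi_1\lambda_1\neq0$.
\item[(iii)] For $h\geq2$, every integral
$\int_{\Mbar_h}\Omega\cdot\gamma\cdot\lambda_h$ occurs in genus $h$, since
$\pi_{2*}(\psi_1\psi_2)=(2h-1)(2h-2)$.
\item[(iv)] If the degree $d$ part $S_d$ is spanned by polynomials which
occur in genus $g$, then the odd Chern characters satisfy no relation of
degree $d$ in $A^*(M_g^c)$.
\end{enumerate}
For (iv), recall that $\lambda_g$ annihilates cycles supported outside the
compact type locus. A nontrivial relation would therefore impose one
nontrivial linear condition on the coefficients of all these polynomials.

\subsection{Proof of Theorem \ref{ct}}
The class $\lambda_g$ vanishes on $M_g^c$ by \cite{VdG}. As a polynomial in
the odd Chern characters, it contains the term $\ch_1^g/g!$. So there is a
nontrivial relation in degree $g$. We must exclude the degrees $d\leq g-1$.

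For $h\geq3$ and $m\geq1$, let
$$Q_h=\int_{\Mbar_h}\Omega\cdot\lambda_h\in S_{2h-3}\,,\qquad
T_m=\int_{\Mbar_{m+1}}\Omega\cdot\lambda_{m-1}\lambda_{m+1}\in S_m\,,$$
and let $T_0=1$. Then $Q_h$ occurs in genus $h$, and $T_m$ occurs in genus
$m+1$. By \cite{FP}, for $h\geq2$,
\begin{equation}\label{triple}
(2h-3)!\int_{\Mbar_h}\ch_{2h-3}\,\lambda_h=
(-1)^h\int_{\Mbar_h}\lambda_{h-2}\lambda_{h-1}\lambda_h\neq0.
\end{equation}
The coefficient of $s_{2h-3}$ in $Q_h$ is therefore nonzero, and $S$ is the
polynomial algebra
$$S=\Q[s_1,Q_3,Q_4,Q_5,\ldots].$$

At the point $s^*$ given by $s_k^*=(k-1)!$, the class $\Omega$ is the total
Chern class $c(\E)$. So
$$Q_h(s^*)=\int_{\Mbar_h}\lambda_{2h-3}\,\lambda_h=0.$$
The vanishing holds for $h>3$ because $2h-3$ exceeds the rank of $\E$, and
for $h=3$ because $\lambda_3^2=0$. On the other hand, $T_m(s^*)\neq0$ by
\eqref{triple}. Hence $T_m$ is a nonzero multiple of $s_1^m$ modulo the
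ideal $(Q_3,Q_4,\ldots)$.

By triangularity in the exponent of $s_1$, the products
$$T_m\,Q_{h_1}\cdots Q_{h_k},\qquad m+\sum_{i=1}^k(2h_i-3)=d,$$
form a basis of $S_d$. Since $h\leq2h-3$ for $h\geq3$, each product occurs
in genus
$$m+1+\sum_{i=1}^kh_i\ \leq\ d+1\ \leq\ g.$$
By (i) and (ii), each occurs in genus $g$. Property (iv) completes the
proof. \qed

\end{document}
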